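\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\M{\mathcal M}
\newcommand\cB{\mathcal B}
\newcommand\cH{\mathcal H}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\title[Lebesgue points and jumps]{Lebesgue points and jumps of parabolic Sobolev functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove parabolic versions of the Federer--Ziemer and Federer--Vol'pert theorems for all $1<p<\infty$. A function in the energy space of the parabolic $p$-Laplacian has Lebesgue points outside a set of zero parabolic capacity, with respect to cylinders of arbitrary proportions. If the function is bounded and its time derivative is allowed to contain a signed measure, then it has a past and a future limit quasieverywhere, and these agree outside countably many flat graphs. This gives a chain rule and a characterization of the measures for which the function is quasicontinuous.
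\end{abstract}

\maketitle

\section{Introduction}

Two classical theorems describe the pointwise values of weakly differentiable functions. By the theorem of Federer and Ziemer \cite{FZ}, the non-Lebesgue points of a function in $W^{1,p}(\R^n)$ form a set of zero $p$-capacity. By the Federer--Vol'pert theorem, almost every point, with respect to the Hausdorff measure of codimension one, is either a Lebesgue point or a jump point of a given $BV$ function, and the jump points lie on countably many Lipschitz graphs. The second theorem makes it possible to multiply the derivative of $u$ by a nonlinear function of $u$, and so leads to the chain rule, see \cite{V}, \cite{AFP}.

We consider the corresponding problems for evolution equations modelled on
\begin{equation}\label{plap}
\partial_tu-\Div(|\nabla u|^{p-2}\nabla u)=\mu,\qquad 1<p<\infty.
\end{equation}
The energy space of this equation is
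\[
W=\big\{u\in L^p(\R;W^{1,p}(\R^n)):\ \partial_tu\in L^{p'}(\R;W^{-1,p'}(\R^n))\big\}.
\]
Its norm defines the parabolic capacity, studied by Pierre \cite{Pi2} for $p=2$ and by Droniou, Porretta and Prignet \cite{DPP} for all $p$. The definition is recalled in Section \ref{sec: capacity}. Sets of capacity zero are called \emph{polar}. For the associated potential theory, see \cite{KKKP}, \cite{AKP}, \cite{AS}, \cite{MS} and \cite{AP}.

Functions in $W$ have quasicontinuous representatives, obtained as limits of subsequences of smooth approximations \cite{Pi2}, \cite{DPP}. This leaves two basic questions. Can the representative be recovered from averages outside a polar set? And what takes its place for solutions of \eqref{plap}, which can jump in time even if they are bounded?

The elliptic arguments meet two obstacles. The space $W$ is not closed under taking maxima, so a maximal function cannot be used directly as a test function for the capacity. Moreover, when $p\ne2$, the natural shape of a cylinder depends on the size of the function. Our first theorem shows that the shape is in fact irrelevant. For $z=(x,t)$, let
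\[
Q_{r,\tau}(z)=B(x,r)\times(t-\tau,t+\tau).
\]
We call $z$ a \emph{strong Lebesgue point} of $u$ if, for some $u^*(z)\in\R$,
\begin{equation}\label{strong}
\lim_{r,\tau\to0}\fint_{Q_{r,\tau}(z)}|u-u^*(z)|=0,
\end{equation}
where $r$ and $\tau$ tend to zero independently.

\begin{theorem}\label{thm: Lebesgue}
Let $1<p<\infty$ and $u\in W$. Then, for all $\lambda>0$,
\begin{equation}\label{weak type}
\capa\Big(\Big\{z:\sup_{0<r,\tau\le1}\fint_{Q_{r,\tau}(z)}|u|>\lambda\Big\}\Big)\le\frac{C(n,p)}{\lambda}\|u\|_W.
\end{equation}
Every point outside a polar set is a strong Lebesgue point of $u$, and $u^*$ is a quasicontinuous representative of $u$.
\end{theorem}

The class of exceptional sets cannot be made smaller, see Remark \ref{sharp}. Outside a set of measure zero, \eqref{strong} is the strong differentiation theorem \cite{JMZ}. For $\tau=r^p$, a parabolic Poincar\'e inequality controls the averages outside a set of parabolic Hausdorff dimension at most $n$, compare \cite{MS}. Such a set may contain a whole time slice, and a time slice is not polar.
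\medskip

We turn to the second question. For an open set $D\subset\R^{n+1}$, let $\cB^p(D)$ consist of the functions $u\in L^\infty_{\rm loc}(D)$ such that $\nabla u\in L^p_{\rm loc}(D)$ and
\begin{equation}\label{class}
\partial_tu=\Div F+\mu
\end{equation}
for some $F\in L^{p'}_{\rm loc}(D;\R^n)$ and some signed Radon measure $\mu$ on $D$. No relation between $F$ and $\nabla u$ is assumed. Thus $\cB^p(D)$ contains the locally bounded weak supersolutions, subsolutions and solutions with measure data of every divergence form equation with $p$-growth. Write
\[
Q^-_{r,\tau}(z)=B(x,r)\times(t-\tau,t),\qquad Q^+_{r,\tau}(z)=B(x,r)\times(t,t+\tau).
\]
A \emph{flat graph} is a compact set $\Gamma\subset\R^{n+1}$ such that
\[
|t-s|\le|x-y|^p\quad\text{for all }(x,t),(y,s)\in\Gamma.
\]
The projection $\pi(x,t)=x$ is injective on $\Gamma$, and $\cH_\Gamma(Z)=|\pi(Z\cap\Gamma)|$ defines a finite Borel measure.

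\begin{theorem}\label{thm: jumps}
Let $1<p<\infty$ and $u\in\cB^p(D)$. There are a polar Borel set $E\subset D$ and Borel functions $u^\pm\colon D\setminus E\to\R$ with the following properties.
\begin{itemize}
\item[(a)] For every $z\in D\setminus E$,
\[
\lim_{\tau\to0,\ r^p\le\tau}\ \fint_{Q^\pm_{r,\tau}(z)}|u-u^\pm(z)|=0.
\]
\item[(b)] If $u^-(z)=u^+(z)$, then $z$ is a strong Lebesgue point of $u$.
\item[(c)] The jump set $J_u=\{z\in D\setminus E:u^-(z)\ne u^+(z)\}$ is covered by countably many flat graphs contained in $D$.
\item[(d)] The function $\min\{u^-,u^+\}$ is quasi lower semicontinuous, and the function $\max\{u^-,u^+\}$ is quasi upper semicontinuous.
\end{itemize}
\end{theorem}

The measure $\mu$ does not charge polar sets, so $u^\pm$ are defined $|\mu|$-almost everywhere. The third theorem relates them to $\mu$.

\begin{theorem}\label{thm: measure}
Let $1<p<\infty$ and let $u\in\cB^p(D)$ satisfy \eqref{class}.
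\begin{itemize}
\item[(a)] If $\Gamma\subset D$ is a flat graph and $Z\subset\Gamma\setminus E$ is a Borel set, then
\[
\mu(Z)=\int_Z(u^+-u^-)\,d\cH_\Gamma.
\]
\item[(b)] If $\Phi\in C^2(\R)$, then
\[
\partial_t\Phi(u)=\Div(\Phi'(u)F)-\Phi''(u)F\cdot\nabla u
+\Big(\int_0^1\Phi'\big(u^-+s(u^+-u^-)\big)\,ds\Big)\mu.
\]
\item[(c)] The following are equivalent: {\rm(i)} $u$ has a quasicontinuous representative; {\rm(ii)} $J_u$ is polar; {\rm(iii)} $|\mu|(\Gamma)=0$ for every flat graph $\Gamma\subset D$.
\end{itemize}
\end{theorem}

Time slices cannot replace the flat graphs in either theorem, see Example \ref{example}.

The closest earlier results are the following. Petitta \cite{Pe} proved quasicontinuity when the measure in \eqref{class} is an $L^1$ function. For general measure data, he obtained quasicontinuity not of the solution itself, but of the difference between the solution and an auxiliary function coming from a decomposition of $\mu$. In the linear theory, Pierre \cite{Pi1} constructed precise representatives of parabolic potentials. Supersolutions of \eqref{plap} which are locally bounded below have lower semicontinuous representatives, given by essential lower limits from the past \cite{KLi}, \cite{Ku}, \cite{Lia}. These last results use the ellipticity of the equation and the sign of $\mu$. We know of no earlier result on Lebesgue points or one-sided Lebesgue limits up to polar sets for $W$ or $\cB^p(D)$.
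\medskip

Section \ref{sec: preliminaries} contains the notation and the averaging operators. In Section \ref{sec: capacity} we give a criterion for a function to have a majorant in $W$. It asks for a bound on the time derivative from one side only, and only where the function is positive.

Theorem \ref{thm: Lebesgue} is proved in Section \ref{sec: Lebesgue}. The main observation is that a spatial average at scale $r$ differs from $u$ by $r$ times a maximal function, while its time derivative is at most $1/r$ times another one. Their product is bounded independently of the scale, and this product is all that the criterion needs.

Theorem \ref{thm: jumps} is proved in Section \ref{sec: jumps} and Theorem \ref{thm: measure} in Section \ref{sec: chain}. In Section \ref{sec: medians} we use medians to treat unbounded $p$-supercaloric functions.

\section{Preliminaries}\label{sec: preliminaries}

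\subsection{Notation}
Throughout, $n\ge1$, $1<p<\infty$ and $p'=p/(p-1)$. The operators $\nabla$ and $\Div$ act on $x$ only. Lebesgue measure is denoted by $|\cdot|$, and it is the measure of integration unless another one is shown. We write $v_\pm=\max\{\pm v,0\}$. The Jordan decomposition of a measure is $\mu=\mu_+-\mu_-$, and $\|\mu\|$ is its total variation. Constants $C$ depend only on $n$ and $p$, unless stated otherwise. We set
\[
\omega(s)=s^{1/p}+s^{1/p'}
\]
and fix a nondecreasing $H\in C^\infty(\R)$ with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$.

\subsection{The energy space}
Let $X=L^p(\R;W^{1,p}(\R^n))$, with $\|u\|_X^p=\int(|u|^p+|\nabla u|^p)$. Every $g\in X'$ can be written as $g=\Div F+f$, where $\|F\|_{p'},\|f\|_{p'}\le\|g\|_{X'}$. With the norm
\[
\|u\|_W=\|u\|_X+\|\partial_tu\|_{X'},
\]
$W$ is a reflexive Banach space, on which reflection in time is an isometry.

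The space $C_c^\infty(\R^{n+1})$ is dense in $W$. Indeed, after mollifying and cutting off in $x$, we may assume that $u$ is smooth, belongs to $L^p\cap L^\infty$ and vanishes for large $|x|$. A cutoff $\zeta(t/R)$ then adds the term $R^{-1}\zeta'(t/R)u$ to the time derivative. Its $L^{p'}$ norm is $O(R^{-1})$ if $p\le2$ and, by H\"older's inequality, $O(R^{-2/p})$ if $p>2$. By density, $W$ embeds in the space of bounded continuous maps from $\R$ to $L^2(\R^n)$, and
\begin{equation}\label{skew}
\langle\partial_tu,u\rangle=\langle\partial_tu,u_\pm\rangle=0\quad\text{for all }u\in W.
\end{equation}

Define $A\colon X\to X'$ by $Au=-\Div(|\nabla u|^{p-2}\nabla u)+|u|^{p-2}u$. Then $\langle Au,u\rangle=\|u\|_X^p$, $\|Au\|_{X'}=\|u\|_X^{p-1}$ and
\begin{equation}\label{monotone}
\langle Au-Av,(u-v)_+\rangle\ge0,
\end{equation}
with equality only if $u\le v$ almost everywhere.

We use the following existence theorem: if $\mathcal A\colon X\to X'$ is bounded, continuous, monotone and coercive, then $\pm\partial_t+\mathcal A$ maps $W$ onto $X'$. This is the surjectivity theorem for perturbations of linear maximal monotone operators \cite[Chapter 3, Section 1]{Lio}. It applies because $\pm\partial_t$, with domain $W$, is closed and densely defined, and both it and its adjoint $\mp\partial_t$ are monotone by \eqref{skew}.

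\subsection{Maximal functions}
Fix an even function $0\le\phi\in C_c^\infty(B(0,2))$ with $\int\phi=1$ and $\inf_{B(0,1)}\phi>0$. For $0<r,\tau\le1$, let
\[
S_ru(x,t)=\int_{\R^n}\phi(y)u(x-ry,t)\,dy,\qquad
T_\tau u(x,t)=\int_0^\infty e^{-s}u(x,t-\tau s)\,ds,
\]
and $u_{r,\tau}=T_\tau S_ru$. The operator $T_\tau$ is the time regularization of Landes \cite{La}. It satisfies
\begin{equation}\label{Landes}
\partial_tT_\tau u=\frac{u-T_\tau u}{\tau}.
\end{equation}
If $u\in L^p+L^\infty$, then $u_{r,\tau}$ is continuous. Define
\[
S^*u=\sup_{0<r\le1}S_r|u|,\qquad T^*u=\sup_{0<\tau\le1}T_\tau|u|,\qquad
\M^-u=\sup_{0<r,\tau\le1}|u|_{r,\tau}.
\]
Let $\M^+$ be the operator obtained from $\M^-$ by reversing time, and let $\M=\M^-+\M^+$. The function $\M u$ is lower semicontinuous, and
\begin{equation}\label{averages}
\fint_{Q^-_{r,\tau}(z)}|u|\le C|u|_{r,\tau}(z),\qquad\fint_{Q_{r,\tau}(z)}|u|\le C\M u(z).
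\end{equation}

Up to constants, $S^*$ and $T^*$ are dominated by the Hardy--Littlewood maximal operators $M_x$ and $M_t$ in the respective variables, and $\M^-u\le T^*S^*u$. Hence all these operators are bounded on $L^p$. Approximation by continuous functions with compact support gives
\begin{equation}\label{convergence}
\lim_{\delta\to0}\Big\|\sup_{r,\tau\le\delta}|f_{r,\tau}-f|\Big\|_p=0\quad\text{for all }f\in L^p.
\end{equation}
For smooth $u$ we have $|\partial_rS_ru|\le2S_r|\nabla u|$. Integration in $r$ gives the familiar pointwise inequality (compare \cite{H})
\begin{equation}\label{pointwise}
|S_ru-u|\le2r\,S^*(\nabla u).
\end{equation}

\section{Capacity}\label{sec: capacity}

Since $W$ is not a lattice, we measure the size of a function by its majorants.

\begin{definition}
For a measurable function $f$ and a set $Z\subset\R^{n+1}$, let
\[
\|f\|_*=\inf\{\|w\|_W:w\in W,\ |f|\le w\text{ almost everywhere}\}
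\]
and
\[
\capa(Z)=\inf\{\|\chi_U\|_*:U\supset Z,\ U\text{ open}\}.
\]
A property holds \emph{quasieverywhere} if it holds outside a polar set. A real function defined quasieverywhere in $D$ is \emph{quasicontinuous} if there are open sets $U$ of arbitrarily small capacity such that its restriction to $D\setminus U$ is continuous. Quasi semicontinuity is defined in the same way.
\end{definition}

Since $W$ is complete, $\|\cdot\|_*$ and the capacity are countably subadditive. If $f\ge0$ is lower semicontinuous, then
\begin{equation}\label{Chebyshev}
\capa(\{f>\lambda\})\le\lambda^{-1}\|f\|_*.
\end{equation}
We also have the Fatou property
\begin{equation}\label{Fatou}
|f|\le\liminf_{j\to\infty}|f_j|\ \text{ a.e.}\quad\Longrightarrow\quad\|f\|_*\le\liminf_{j\to\infty}\|f_j\|_*.
\end{equation}
To see this, take a weak limit in $W$ of almost optimal majorants along a suitable subsequence. The limit dominates $\inf_{j\ge m}|f_j|$ for every $m$.

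The construction in the next lemma, an obstacle problem followed by a backward equation, is due to Pierre \cite{Pi2}; see also \cite{DPP} and \cite{Pe}. We use a different test function, which requires much less of $\partial_tv$.

\begin{lemma}\label{majorant}
Let $v\in W$ and $a,b\ge0$. Assume that
\[
\langle\partial_tv,\ph\rangle\le a\|\ph\|_X+b
\]
for every $\ph\in X$ with $0\le\ph\le2v_+$. Then
\[
\|v_+\|_*\le C\omega\big(\|v\|_X^p+a^{p'}+b\big).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=\|v\|_X^p+a^{p'}+b$ and let $k\ge1$. The operator $y\mapsto Ay-k(v-y)_+^{p-1}$ is bounded, continuous, monotone and coercive. Hence there is $y=y_k\in W$ such that
\[
\partial_ty+Ay=h,\qquad h=k(v-y)_+^{p-1}.
\]
Testing with $y_-$ and using \eqref{skew}, we see that $y\ge0$. Therefore $\ph=(2v-y)_+$ satisfies $0\le\ph\le2v_+$. On $\{h>0\}$ we have $\ph=y+2(v-y)$, and testing with $y$ gives $\int hy=\|y\|_X^p$. Thus
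\[
\int h\ph=\|y\|_X^p+2k\|(v-y)_+\|_p^p.
\]
On the other hand, \eqref{skew} applied to $2v-y$, together with \eqref{monotone}, gives
\[
\begin{split}
\int h\ph&=2\langle\partial_tv,\ph\rangle+\langle Ay,\ph\rangle
\le2\langle\partial_tv,\ph\rangle+\langle A(2v),\ph\rangle\\
&\le\big(2a+\|2v\|_X^{p-1}\big)\big(2\|v\|_X+\|y\|_X\big)+2b.
\end{split}
\]
By Young's inequality,
\begin{equation}\label{penalty}
\|y\|_X^p+k\|(v-y)_+\|_p^p\le C\Lambda.
\end{equation}

Let $w\in W$ solve $-\partial_tw+Aw=2Ay$. Testing with $w$ gives $\|w\|_X\le C\|y\|_X$, and then the equation gives $\|\partial_tw\|_{X'}\le C\|y\|_X^{p-1}$. Moreover,
\[
-\partial_t(y-w)+Ay-Aw=-h\le0.
\]
We test this with $(y-w)_+$ and obtain $y\le w$ from \eqref{skew} and \eqref{monotone}. Hence $\|y_k\|_*\le C\omega(\Lambda)$. By \eqref{penalty}, $v_+\le\liminf_ky_k$ almost everywhere along a subsequence, and \eqref{Fatou} completes the proof.
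\end{proof}

Applying the lemma to $\pm u/\|u\|_W$, we obtain
\begin{equation}\label{star}
\|u\|_*\le C\|u\|_W\quad\text{for all }u\in W.
\end{equation}

\begin{remark}
In \cite{DPP}, the capacity is defined relative to a bounded cylinder $\Omega\times(0,T)$, with $W^{1,p}_0(\Omega)\cap L^2(\Omega)$ in place of $W^{1,p}(\R^n)$. Inside the cylinder, the two capacities have the same null sets. In one direction, multiply an admissible function by a smooth cutoff $\zeta$. In the other, if $w$ is admissible in the sense of \cite{DPP} and has small norm, then $\zeta H(w)$ is small in $X$ and its time derivative is small in $X'+L^1$. Lemma \ref{majorant}, applied after mollification, shows that $\|\zeta H(w)\|_*$ is small.
\end{remark}

The following is a case of the comparison between capacity and parabolic Hausdorff measure, see \cite{MS}.

\begin{lemma}\label{null projection}
If $Z$ is a subset of a flat graph and $|\pi(Z)|=0$, then $Z$ is polar.
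\end{lemma}

\begin{proof}
Given $0<\eps<1$, choose points $z_i=(x_i,t_i)\in Z$ and radii $r_i$ such that the balls $B(x_i,r_i)$ cover $\pi(Z)$ and $\sum r_i^n<\eps$. By flatness, the cylinders $Q_{r_i,r_i^p}(z_i)$ cover $Z$. Let $0\le v_i\le1$ be a smooth function which equals one on the $i$th cylinder, vanishes outside its double, and satisfies $|\nabla v_i|^p+|\partial_tv_i|\le Cr_i^{-p}$. Then $v=\max_{i\le m}v_i$ satisfies $\|v\|_X^p+\|\partial_tv\|_1\le C\eps$. Lemma \ref{majorant}, with $a=0$ and $b=2\|\partial_tv\|_1$, and \eqref{Fatou} give $\capa(Z)\le C\omega(\eps)$.
\end{proof}

\section{Lebesgue points}\label{sec: Lebesgue}

In the stationary theory, capacitary weak-type estimates follow from the boundedness of a maximal operator on the function space, see \cite{K}, \cite{KLa} and \cite{HKT}. We use the same scheme, with the following theorem as the boundedness result.

\begin{theorem}\label{maximal}
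For every measurable function $f$, we have $\|\M f\|_*\le C\|f\|_*$.
\end{theorem}

\begin{proof}
We claim that, if $\|u\|_W\le1$, then
\begin{equation}\label{two claims}
\Big\|\sup_{0<r\le1}(S_ru-u)_+\Big\|_*\le C
\quad\text{and}\quad
\Big\|\sup_{0<\tau\le1}(T_\tau u-u)_+\Big\|_*\le C.
\end{equation}
By \eqref{Fatou}, it is enough to consider maxima over finitely many parameters. By density and \eqref{Fatou} again, we may assume that $u\in C_c^\infty(\R^{n+1})$.

Let first $v=\max_j(S_{r_j}u-u)$. This function is Lipschitz and has compact support, so $v\in W$. At almost every point, the first derivatives of $v$ are those of $S_ru-u$, where $r=r_j$ is any radius at which the maximum is attained. In particular, $|v|\le|u|+S^*u$ and $|\nabla v|\le|\nabla u|+S^*(\nabla u)$, and hence $\|v\|_X\le C$.

Write $\partial_tu=\Div F+f_0$ with $\|F\|_{p'},\|f_0\|_{p'}\le1$. Moving the divergence onto $\phi$, we obtain
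\[
|\partial_tS_ru|\le Cr^{-1}M_x(|F|+|f_0|)
\]
almost everywhere. By \eqref{pointwise},
\[
|S_ru-u|\,|\partial_tS_ru|\le CS^*(\nabla u)\,M_x(|F|+|f_0|),
\]
and the right-hand side does not depend on $r$. Consequently, if $\ph\in X$ and $0\le\ph\le2v_+$, then
\[
\langle\partial_tv,\ph\rangle\le C\int S^*(\nabla u)\,M_x(|F|+|f_0|)-\langle\partial_tu,\ph\rangle\le C+\|\ph\|_X.
\]
Lemma \ref{majorant} gives the first inequality in \eqref{two claims}.

Let next $v=\max_j(T_{\tau_j}u-u)$. This function is Lipschitz, vanishes for large $|x|$, and decays exponentially in $|t|$ together with its derivatives. Thus $v\in W$, and $\|v\|_X\le C$ as above. By \eqref{Landes}, almost everywhere on $\{v>0\}$ we have
\[
\partial_tv=-\frac v\tau-\partial_tu\le-\partial_tu,
\]
where $\tau=\tau_j$ attains the maximum. Lemma \ref{majorant} applies with $a=1$ and $b=0$, and \eqref{two claims} is proved.

If $|f|\le w\in W$, then $S^*f\le w+\sup_r(S_rw-w)_+$. By \eqref{two claims} and homogeneity, $\|S^*f\|_*\le C\|f\|_*$. The same holds for $T^*$, hence for $\M^-$ and, by reflection, for $\M^+$.
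\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Lebesgue}]
By \eqref{Chebyshev}, Theorem \ref{maximal} and \eqref{star},
\[
\capa(\{\M u>\lambda\})\le C\lambda^{-1}\|u\|_W.
\]
Together with \eqref{averages}, this proves \eqref{weak type}.

Choose $u_i\in C_c^\infty(\R^{n+1})$ with $\|u-u_i\|_W\le4^{-i}$. The open sets
\[
V_k=\bigcup_{i\ge k}\{\M(u-u_i)>2^{-i}\}
\]
satisfy $\capa(V_k)\le C2^{-k}$. If $z\notin V_k$ and $i\ge k$, then \eqref{averages} and the continuity of $u_i$ give
\[
\limsup_{r,\tau\to0}\fint_{Q_{r,\tau}(z)}|u-u_i(z)|\le C2^{-i}.
\]
It follows that $|u_i(z)-u_j(z)|\le C(2^{-i}+2^{-j})$ for $i,j\ge k$. Thus $u_i$ converges uniformly outside $V_k$, and its limit $u^*$ satisfies \eqref{strong} outside the polar set $\bigcap_kV_k$. The function $u^*$ is quasicontinuous, and it equals $u$ almost everywhere because $u_i\to u$ in $L^p$.
\end{proof}

\begin{remark}\label{sharp}
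If $Z$ is polar, then a sum of majorants with summable norms gives a function in $W$ whose averages tend to infinity at every point of $Z$. Hence Theorem \ref{thm: Lebesgue} is sharp.

We may also let $\tau\to0$ first in \eqref{strong}. This shows that, for quasievery $(x,t)$, the point $x$ is a Lebesgue point of the slice $u(\cdot,t)\in L^2(\R^n)$, with value $u^*(x,t)$.
\end{remark}

\begin{corollary}\label{qc Lebesgue}
If $u\in L^\infty_{\rm loc}(D)$ is quasicontinuous, then quasievery point of $D$ is a strong Lebesgue point of $u$.
\end{corollary}

\begin{proof}
For $0<\eps<1$, let $N_\eps$ be the set of points $z\in D$ at which
\[
\limsup_{r,\tau\to0}\fint_{Q_{r,\tau}(z)}\min\{1,|u-u(z)|\}>\eps.
\]
If $U$ is open and $u|_{D\setminus U}$ is continuous, then $N_\eps\subset U\cup\{C\M\chi_U>\eps\}$. By \eqref{Chebyshev} and Theorem \ref{maximal}, $\capa(N_\eps)\le C\eps^{-1}\capa(U)$. Hence $N_\eps$ is polar. Since $u$ is locally bounded, every point outside $\bigcup_kN_{1/k}$ at which $u$ is defined is a strong Lebesgue point.
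\end{proof}

\section{Past and future limits}\label{sec: jumps}

A function with jumps cannot be treated by smooth approximation as above. We show instead that, if the negative part of $\mu$ is small, then the averages over the past lie almost below the function.

\begin{lemma}\label{one-sided}
Let $\eps,\sigma>0$. Let $u\in X$ have compact support, let $|u|\le1$, and assume that
\[
\partial_tu\ge g-\nu
\]
in the sense of distributions, where $g\in X'$ and $\nu\ge0$ is a measure with $\|\nu\|\le\sigma$. Then, for all sufficiently small $\delta>0$, the function
\[
v_\delta=\sup_{r^p\le\tau\le\delta}(u_{r,\tau}-u-\eps)_+
\]
satisfies $\|v_\delta\|_*\le C\omega(\sigma)$.
\end{lemma}

\begin{proof}
Write $g=g_0+h$, where $\|g_0\|_{X'}^{p'}\le\sigma$ and $h\in C_c^\infty(\R^{n+1})$. For $0<\delta\le1$, let $G=S^*(\nabla u)$ and
\[
R_\delta=\sup_{r^p\le\tau\le\delta}\big(|u_{r,\tau}-u|+|(\nabla u)_{r,\tau}-\nabla u|\big).
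\]
We will show that
\begin{equation}\label{quantitative}
\|v_\delta\|_*\le C\omega\Big(\sigma+\|R_\delta\|_p^p+\int\big(\eps^{-p}G^p+|h|\big)\min\{2,R_\delta\}\Big).
\end{equation}
This suffices, because $R_\delta\to0$ in $L^p$ by \eqref{convergence} and $\eps^{-p}G^p+|h|\in L^1$.

Mollify $u$, $g_0$, $h$ and $\nu$ with a common nonnegative kernel. The hypotheses are preserved. The maps $u\mapsto G$ and $u\mapsto R_\delta$ are sublinear and bounded from $X$ to $L^p$, and hence continuous. Therefore the right-hand side of \eqref{quantitative} converges as the mollification is removed, while the left-hand side is lower semicontinuous by \eqref{Fatou}. Thus we may assume that $u\in C_c^\infty(\R^{n+1})$, that $g_0$ and $\nu$ are functions in $L^{p'}$, and that $\partial_tu\ge g_0+h-\nu$ pointwise. By \eqref{Fatou}, we may also replace $v_\delta$ by a finite maximum
\[
v=\max_j\,(u_{r_j,\tau_j}-u-\eps)_+,\qquad r_j^p\le\tau_j\le\delta.
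\]
Then $v$ is Lipschitz with compact support, $v\le\min\{2,R_\delta\}$ and $\|v\|_X\le\|R_\delta\|_p$.

Consider a point of $\{v>0\}$ and a pair $(r,\tau)$ attaining the maximum there. By \eqref{Landes},
\[
\partial_tu_{r,\tau}=\frac{S_ru-u_{r,\tau}}{\tau}\le\frac2\tau.
\]
If this derivative is positive, then $S_ru>u_{r,\tau}>u+\eps$. In that case \eqref{pointwise} gives $\eps<2rG$, and so $1/\tau\le r^{-p}\le(2G/\eps)^p$. Whatever the sign of the derivative, we conclude that
\[
\partial_tv\le C\eps^{-p}G^p-\partial_tu\le C\eps^{-p}G^p-g_0+|h|+\nu
\]
almost everywhere on $\{v>0\}$. Hence, if $\ph\in X$ and $0\le\ph\le2v$, then
\[
\langle\partial_tv,\ph\rangle\le\sigma^{1/p'}\|\ph\|_X+C\int\big(\eps^{-p}G^p+|h|\big)\min\{2,R_\delta\}+4\sigma.
\]
Now \eqref{quantitative} follows from Lemma \ref{majorant}.
\end{proof}

\begin{lemma}\label{lsc lemma}
Under the assumptions of Lemma \ref{one-sided}, there are an open set $U$ with $\capa(U)\le C\eps^{-1}\omega(\sigma)$ and a lower semicontinuous function $\ell\colon\R^{n+1}\to[-1,1]$ such that, for every $z\notin U$,
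\[
\limsup_{r,\tau\to0}\fint_{Q_{r,\tau}(z)}(\ell(z)-u)_+\le C\eps
\quad\text{and}\quad
\limsup_{\tau\to0,\ r^p\le\tau}\fint_{Q^-_{r,\tau}(z)}|u-\ell(z)|\le C\eps.
\]
\end{lemma}

\begin{proof}
Fix $\delta$ as in Lemma \ref{one-sided}, and set
\[
\ell=\sup_{r^p\le\tau\le\delta}u_{r,\tau},\qquad U=\{\M v_\delta>\eps\}.
\]
The capacity estimate follows from \eqref{Chebyshev} and Theorem \ref{maximal}. Let $z\notin U$ and $f=(\ell(z)-u)_+$. Since $u\ge\ell-\eps-v_\delta$, we have
\[
f\le(\ell(z)-\ell)_++\eps+v_\delta.
\]
The first term on the right is bounded and tends to zero at $z$, because $\ell$ is lower semicontinuous. With \eqref{averages}, this proves the first estimate. It also shows that $\limsup_{r,\tau\to0}f_{r,\tau}(z)\le2\eps$. If $r^p\le\tau\le\delta$, then $u_{r,\tau}(z)\le\ell(z)$, and so
\[
|u-\ell(z)|_{r,\tau}(z)=u_{r,\tau}(z)-\ell(z)+2f_{r,\tau}(z)\le2f_{r,\tau}(z).
\]
The second estimate follows from \eqref{averages}.
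\end{proof}

The bounds in these lemmas do not depend on the size of $g$. We may therefore separate the positive and negative parts of a measure by a cutoff function, however steep it has to be.

\begin{proof}[Proof of Theorem \ref{thm: jumps}]
By countable subadditivity, all the assertions are local. After multiplying $u$ by a cutoff function and a constant, we may assume that $D=\R^{n+1}$, that $u\in X$ has compact support, that $|u|\le1$, and that $\partial_tu=g+\mu$ with $g\in X'$ and $\|\mu\|<\infty$.

Let $\eps>0$ and choose $\sigma>0$ with $\omega(\sigma)\le\eps^2$. Since $\mu_+$ and $\mu_-$ are mutually singular, there are disjoint compact sets $K_\pm$ with $\mu_\pm(\R^{n+1}\setminus K_\pm)\le\sigma$. Take $\eta\in C_c^\infty(\R^{n+1})$ with $0\le\eta\le1$, $\eta=1$ on $K_+$ and $\eta=0$ on $K_-$. Then $u=u_1-u_2$, where $u_1=\eta u$ and $u_2=(\eta-1)u$. We have
\[
\partial_tu_1\ge\eta g+u\partial_t\eta-\eta\mu_-,\qquad
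\partial_tu_2\ge(\eta-1)g+u\partial_t\eta-(1-\eta)\mu_+.
\]
Hence Lemma \ref{lsc lemma} applies to $u_1$ and $u_2$, and also to the functions $-u_i(x,-t)$. We obtain an open set $U_\eps$ with $\capa(U_\eps)\le C\eps$, lower semicontinuous functions $\ell_i$ and upper semicontinuous functions $L_i$ such that, for $z\notin U_\eps$ and $i=1,2$,
\begin{equation}\label{all cylinders}
\limsup_{r,\tau\to0}\fint_{Q_{r,\tau}(z)}\big((\ell_i(z)-u_i)_++(u_i-L_i(z))_+\big)\le C\eps
\end{equation}
and
\begin{equation}\label{half cylinders}
\limsup_{\tau\to0,\ r^p\le\tau}\Big(\fint_{Q^-_{r,\tau}(z)}|u_i-\ell_i(z)|+\fint_{Q^+_{r,\tau}(z)}|u_i-L_i(z)|\Big)\le C\eps.
\end{equation}
Carry out this construction for each $\eps=2^{-j}$, and put
\[
V_k=\bigcup_{j\ge k}U_{2^{-j}},\qquad E=\bigcap_kV_k.
\]
Then $\capa(V_k)\le C2^{-k}$, and $E$ is polar.
\medskip

(a) Let $z\notin V_k$. By \eqref{half cylinders}, for every $j\ge k$ there is a number $c_j$ with
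\[
\limsup_{\tau\to0,\ r^p\le\tau}\fint_{Q^-_{r,\tau}(z)}|u-c_j|\le C2^{-j}.
\]
The numbers $c_j$ form a Cauchy sequence, and their limit $u^-(z)$ has the required property. The future limit is obtained in the same way. On the complement of $E$, the functions $u^\pm$ are pointwise limits of continuous functions, so they are Borel.
\medskip

(b) and (d) Write $u^\wedge=\min\{u^-,u^+\}$ and $u^\vee=\max\{u^-,u^+\}$. Let $z\notin V_k$ and $\eps=2^{-j}$ with $j\ge k$. In the next three displays, all functions are evaluated at $z$, and $\approx$ means equality up to an error of at most $C\eps$. By (a) and \eqref{half cylinders},
\[
\ell_1\approx\eta u^-,\quad L_1\approx\eta u^+,\quad\ell_2\approx(\eta-1)u^-,\quad L_2\approx(\eta-1)u^+.
\]
By \eqref{all cylinders}, $\ell_i-L_i\le C\eps$. Hence
\[
\eta(u^--u^+)\le C\eps\quad\text{and}\quad(1-\eta)(u^+-u^-)\le C\eps.
\]
Using the first inequality if $u^-\ge u^+$ and the second one otherwise, we get
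\begin{equation}\label{envelopes}
\ell_1-L_2\approx\eta u^-+(1-\eta)u^+\approx u^\wedge,\qquad
L_1-\ell_2\approx\eta u^++(1-\eta)u^-\approx u^\vee.
\end{equation}
Thus, outside $V_k$, the function $u^\wedge$ is a uniform limit of lower semicontinuous functions, and $u^\vee$ is a uniform limit of upper semicontinuous functions. This proves (d). Since $u=u_1-u_2$ and $j$ is arbitrarily large, \eqref{all cylinders} and \eqref{envelopes} also give
\[
\lim_{r,\tau\to0}\fint_{Q_{r,\tau}(z)}\big((u^\wedge(z)-u)_++(u-u^\vee(z))_+\big)=0,
\]
which proves (b).
\medskip

(c) We adapt the usual overlap argument for jump sets, see \cite{AFP} and \cite{DN}. For distinct rationals $a,b$ and $k\ge1$, let $J(a,b,k)$ be the set of those $z\in J_u$ for which
\[
\fint_{Q^-_{r,r^p}(z)}|u-a|<2^{-n-1}|a-b|\quad\text{and}\quad
\fint_{Q^+_{r,r^p}(z)}|u-b|<2^{-n-1}|a-b|
\]
whenever $0<r\le1/k$. By (a), these sets cover $J_u$.

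Let $z=(x,t)$ and $z'=(y,s)$ belong to $J(a,b,k)$, with $s-t=r^p$ and $0<r\le1/k$. Suppose that $|x-y|\le r$. Then the cylinder $P=B((x+y)/2,r/2)\times(t,s)$ lies in both $Q^+_{r,r^p}(z)$ and $Q^-_{r,r^p}(z')$, and it occupies the fraction $2^{-n}$ of each. This gives
\[
|a-b|\le\fint_P|u-a|+\fint_P|u-b|<|a-b|,
\]
which is impossible. Hence $|t-s|<|x-y|^p$. It follows that the closure of any subset of $J(a,b,k)$ of diameter at most $k^{-p}$ is a flat graph. Countably many such subsets cover $J_u$.
\end{proof}

\section{Quasicontinuity and the chain rule}\label{sec: chain}

In this section, $u\in\cB^p(D)$ satisfies \eqref{class}. The following lemma is known, see \cite{PPP} and \cite{KR}. We include its short proof.

\begin{lemma}\label{diffuse}
The measure $|\mu|$ vanishes on polar Borel sets.
\end{lemma}

\begin{proof}
It is enough to show that $\mu(K)=0$ for every compact polar set $K\subset D$. By mollification, there are smooth $w_j\in W$ with $w_j\ge1$ on $K$ and $\|w_j\|_W\to0$. Take $\zeta\in C_c^\infty(D)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$, and let $\psi_j=\zeta H(w_j)$. Then
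\[
\int\psi_j\,d\mu=\int F\cdot\nabla\psi_j-\int uH(w_j)\partial_t\zeta-\langle\partial_tw_j,u\zeta H'(w_j)\rangle.
\]
The right-hand side tends to zero, because $H(w_j)\to0$ in $X$ and $u\zeta H'(w_j)$ is bounded in $X$. Since $\psi_j=1$ on $K$, we obtain $|\mu(K)|\le|\mu|(\{\zeta>0\}\setminus K)$, and this can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: measure}]
(a) Apply the theorems of Egorov and Lusin to the measure $|\mu|+\cH_\Gamma$ on $Z$. They reduce the claim to compact sets $K\subset Z$ on which $u^\pm$ are continuous and on which
\begin{equation}\label{uniform}
\fint_{Q^\pm_{r,r^p}(z)}|u-u^\pm(z)|\to0\quad\text{uniformly as }r\to0.
\end{equation}
In this part, constants may depend on $K$.

For small $r$, choose a maximal $r$-separated set $\{x_i\}$ in $\pi(K)$, and let $z_i=(x_i,t_i)\in K$. There are at most $Cr^{-n}$ of these points. Let $\theta_i\in C_c^\infty(B(x_i,2r))$ be nonnegative functions with $|\nabla\theta_i|\le C/r$ and $\sum_i\theta_i\le1$, with equality on $\pi(K)$. Take $\zeta\in C_c^\infty(-3^p,3^p)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-2^p,2^p]$, and define
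\[
\psi_r(x,t)=\sum_i\theta_i(x)\,\zeta\Big(\frac{t-t_i}{r^p}\Big).
\]
Since $\Gamma$ is flat, $\psi_r=1$ on $K$. Moreover, $0\le\psi_r\le1$ and the supports shrink to $K$. Hence
\[
\mu(K)=\lim_{r\to0}\int\psi_r\,d\mu=\lim_{r\to0}\Big(\int F\cdot\nabla\psi_r-\int u\,\partial_t\psi_r\Big).
\]
The support of $\psi_r$ has measure at most $Cr^p$, and $|\nabla\psi_r|\le C/r$. Thus $\|\nabla\psi_r\|_p\le C$, and $\int F\cdot\nabla\psi_r\to0$ by H\"older's inequality.

In the $i$th term of the last integral, replace $u$ by $u^-(z_i)$ for $t<t_i$ and by $u^+(z_i)$ for $t>t_i$. By \eqref{uniform}, the error is $o(r^n)$, uniformly in $i$. Therefore
\[
-\int u\,\partial_t\psi_r=\int_{\R^n}\sum_i\big(u^+(z_i)-u^-(z_i)\big)\theta_i(x)\,dx+o(1).
\]
The integrand is bounded. It tends to $(u^+-u^-)(z)$ if $x=\pi(z)$ with $z\in K$, and to zero if $x\notin\pi(K)$. Dominated convergence gives (a).
\medskip

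(b) As in the $BV$ case \cite{V}, we mollify and identify the limit at the jump points. Let $\beta\in C_c^\infty(\R)$ be an even probability density, and put
\[
\rho_r(x,t)=r^{-n-p}\phi(x/r)\beta(t/r^p),\qquad v_r=u*\rho_r.
\]
For $\psi\in C_c^\infty(D)$ and small $r$,
\[
-\int\Phi(v_r)\partial_t\psi=-\int(F*\rho_r)\cdot\nabla\big(\psi\Phi'(v_r)\big)+\int\rho_r*\big(\psi\Phi'(v_r)\big)\,d\mu.
\]
Locally, $v_r\to u$ boundedly almost everywhere, $\nabla v_r\to\nabla u$ in $L^p$ and $F*\rho_r\to F$ in $L^{p'}$. Hence the first two integrals converge to the same expressions with $u$ and $F$.

Let $z=(x,t)\in D\setminus E$ and $b(s)=\int_{-\infty}^s\beta$. By Theorem \ref{thm: jumps}(a), for all $(y,s)$,
\[
v_r(x+ry,t+r^ps)\to u^-(z)+b(s)\big(u^+(z)-u^-(z)\big).
\]
Consequently,
\[
\rho_r*\big(\psi\Phi'(v_r)\big)(z)\to\psi(z)\int_\R\Phi'\big(u^-(z)+b(s)(u^+(z)-u^-(z))\big)\,b'(s)\,ds.
\]
The convergence is bounded, and $|\mu|(E)=0$ by Lemma \ref{diffuse}. A change of variables gives (b).
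\medskip

(c) At a strong Lebesgue point we have $u^-=u^+$, so (i) implies (ii) by Corollary \ref{qc Lebesgue}. If (ii) holds, then Theorem \ref{thm: jumps}(d) shows that $u^-$ is quasicontinuous. Since $u^-=u$ almost everywhere, (i) follows.

Let $\Gamma\subset D$ be a flat graph. By (a), $|\mu|(\Gamma\setminus(E\cup J_u))=0$. If (ii) holds, then $|\mu|(E\cup J_u)=0$ by Lemma \ref{diffuse}, and we obtain (iii). Conversely, (iii) and (a) imply that $\cH_\Gamma(J_u)=0$. Then $J_u\cap\Gamma$ is polar by Lemma \ref{null projection}, and (ii) follows from Theorem \ref{thm: jumps}(c).
\end{proof}

The next example shows that quasicontinuity may fail although $\mu$ charges no time slice.

\begin{example}\label{example}
Let $n=1$ and let $K\subset[0,1]$ be a compact nowhere dense set of positive measure. Put
\[
d(x)=\dist(x,K),\qquad f(x)=\int_0^xd(y)^{p-1}\,dy.
\]
The function $f$ is strictly increasing, and $|f(x)-f(y)|\le|x-y|^p$ for $x,y\in K$. Thus $\Gamma=\{(x,f(x)):x\in K\}$ is a flat graph which meets each time slice in at most one point. Let $d_k=d+1/k$ and
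\[
u_k(x,t)=H\Big(\frac{t-f(x)}{d_k(x)^p}\Big),\qquad u=\lim_{k\to\infty}u_k.
\]
We have $|\partial_xu_k|\le C/d_k$, and $\partial_xu_k$ vanishes unless $0<t-f(x)<d_k(x)^p$. Hence $\int_\R|\partial_xu_k|^p\,dt\le C$ for almost every $x$, and $\partial_xu\in L^p_{\rm loc}$.

For each $x$, the function $u(x,\cdot)$ increases from $0$ to $1$. It is smooth if $x\notin K$, and it has a unit jump at $f(x)$ if $x\in K$. Therefore $u\in\cB^p(\R^2)$, with $F=0$ and $\mu=\partial_tu\ge0$. Every time slice has $\mu$-measure zero, but $\mu(\Gamma)=|K|>0$. By Theorem \ref{thm: measure}, $u$ has no quasicontinuous representative, and $\mu(J_u)>0$. By Lemma \ref{diffuse}, $J_u$ is not covered by a polar set and countably many time slices.
\end{example}

\section{Supercaloric functions and medians}\label{sec: medians}

A function $u\colon D\to(-\infty,\infty]$ is \emph{$p$-supercaloric} if it is lower semicontinuous, finite on a dense set, and satisfies the comparison principle on cylinders with respect to continuous solutions of \eqref{plap} with $\mu=0$. Such a function need not be locally integrable. As in the definition of generalized Lebesgue points in \cite{HKT}, we therefore replace averages by the $\gamma$-medians
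\[
m_u^\gamma(Q)=\inf\big\{a\in\R:|\{u>a\}\cap Q|<\gamma|Q|\big\},\qquad0<\gamma<1.
\]

\begin{corollary}
Let $1<p<\infty$ and let $u$ be $p$-supercaloric in $D$. For quasievery $z\in D$, the limits
\[
u^\pm(z)=\lim_{\tau\to0,\ r^p\le\tau}m_u^\gamma\big(Q^\pm_{r,\tau}(z)\big)\in(-\infty,\infty]
\]
exist for all $0<\gamma<1$ and do not depend on $\gamma$. Outside a polar set and countably many flat graphs, $u^-=u^+$.
\end{corollary}

\begin{proof}
For $k\in\mathbb N$, the function $u_k=\min\{u,k\}$ is locally bounded and $p$-supercaloric. It is therefore a weak supersolution, see \cite{KLi} and, for all $p>1$, \cite[Section 2.1]{MS}. Hence $u_k$ solves \eqref{plap} with a nonnegative Radon measure, and $u_k\in\cB^p(D)$.

Let $z$ lie outside the exceptional sets of all the functions $u_k$. By Theorem \ref{thm: jumps}(a) and Chebyshev's inequality,
\[
\min\big\{m_u^\gamma(Q^\pm_{r,\tau}(z)),k\big\}=m_{u_k}^\gamma(Q^\pm_{r,\tau}(z))\to u_k^\pm(z)
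\]
for all $k$ and $\gamma$. Thus the medians of $u$ tend to $\sup_ku_k^\pm(z)$. These two limits agree outside $\bigcup_kJ_{u_k}$, and Theorem \ref{thm: jumps}(c) completes the proof.
\end{proof}

\end{document}
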